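# A short proof that three-term progressions mix in quasirandom groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhangale, Harsha and Roy proved that the progressions $(x,xy,xy^2)$ mix in every $D$-quasirandom finite group, with error at most $(2/\sqrt D)^{1/4}$. We give a one-page proof. It applies a single lemma twice, and that lemma is a one-line computation with the Schur orthogonality relations. The proof also improves the error to $\sqrt{2/D}$ and needs only $L^2$ bounds on the functions. In this $L^2$ form the exponent $1/2$ is optimal.

## 1. Introduction

A finite group $G$ is *$D$-quasirandom* if each of its nontrivial irreducible complex representations has dimension at least $D$. Variables under $\mathbb E$ are independent and uniform in $G$. For a complex function $F$ on $G$ or $G^2$, write $\|F\|=(\mathbb E|F|^2)^{1/2}$. For $f_1,f_2,f_3\colon G\to\mathbb C$, put

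$$
\Theta=\Big|\,\mathbb E_{x,y}\,f_1(x)f_2(xy)f_3(xy^2)-\mathbb Ef_1\cdot\mathbb Ef_2\cdot\mathbb Ef_3\,\Big| .
$$

### Previous results

Gowers [5] asked whether $\Theta$ must be small when the $f_i$ are bounded and $D$ is large. Tao [11] proved this for $\mathrm{SL}_d(\mathbb F_q)$, with error $O_d(q^{-\min(d-1,2)/8})$. Peluse [8] modified his argument and obtained $O(D^{-1/24})$ for all finite simple groups, using also Tao's result and estimates of Liebeck and Shalev. Bhangale, Harsha and Roy refined her argument and answered the question in full.

**Theorem A** ([3, Theorem 1]). *If $G$ is $D$-quasirandom and $\|f_i\|_\infty\le1$ for $i=1,2,3$, then $\Theta\le(2/\sqrt D)^{1/4}$.*

To my knowledge, [3] contains both the simplest known proof and the best known bound for general quasirandom groups. It is, for example, the bound used by Sabatini [9, §5.2] in November 2026.

### What is new

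We give a shorter proof of a stronger statement.

**Theorem 1.** *If $G$ is $D$-quasirandom, then for all $f_1,f_2,f_3\colon G\to\mathbb C$,*

$$
\Theta\le\sqrt{2/D}\;\|f_1\|\,\|f_2\|\,\|f_3\| .
$$

This implies Theorem A with its exact constant. Indeed, $\|f_i\|\le\|f_i\|_\infty$, and $\sqrt{2/D}\le(2/\sqrt D)^{1/4}$ for $D\ge2$. (The definition in [3] requires $D\ge2$. For smaller $D$, Theorem A follows from the trivial bound $\Theta\le1$, which is immediate from (1) below.)

The idea is as follows. A progression can be written as $(x^{-1},u,uxu)$, and the difficulty is that $u$ occurs twice in the last term. Schur orthogonality lets us replace $uxu$ by $uxv$, with $v$ independent of $u$, at a cost of $1/D$.

Section 2 is the entire proof. Section 3 compares it with [3] and credits its ingredients. Section 4 contains complements that the proof does not need.

## 2. The proof

We use one textbook fact [10, §§2.2 and 2.4]. Choose a unitary matrix representation $\rho$, of dimension $d_\rho$, from each equivalence class of irreducible representations of $G$.

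> **Schur orthogonality.** The matrix entries $\rho_{ij}$ form an orthogonal basis of the functions on $G$, and $\|\rho_{ij}\|^2=1/d_\rho$.

**Lemma 2.** *If $G$ is $D$-quasirandom, then for all $H,F\colon G^2\to\mathbb C$,*

$$
\Big|\,\mathbb E_{a,b,u}\,H(a,b)F(ua,bu)-\mathbb E_{a,b,u,v}\,H(a,b)F(ua,bv)\,\Big|\le\frac{\|H\|\,\|F\|}{D}.
$$

*The second average equals $\mathbb EH\cdot\mathbb EF$.*

*Proof.* The last assertion holds because $(ua,bv)$ is uniform on $G^2$ for fixed $a,b$. Put $TF(a,b)=\mathbb E_uF(ua,bu)$. By Cauchy–Schwarz, it suffices to show that $\|TF-\mathbb EF\|\le\|F\|/D$.

The functions $\rho_{ij}(a)\overline{\sigma_{kl}(b)}$ form an orthogonal basis of the functions on $G^2$. By the rule for multiplying matrices, $T$ sends such a function to

$$
\sum_{p,q}\rho_{pj}(a)\,\overline{\sigma_{kq}(b)}\;\mathbb E_u\big[\rho_{ip}(u)\overline{\sigma_{ql}(u)}\big]
=\begin{cases}
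\dfrac1{d_\rho}\,\rho_{lj}(a)\overline{\rho_{ki}(b)}&\text{if }\sigma=\rho,\\[2mm]
0&\text{if }\sigma\ne\rho.
\end{cases}
$$

So $T$ kills the basis functions with $\sigma\ne\rho$. On those with $\sigma=\rho$, it swaps the indices $i$ and $l$, which is an isometry, and divides by $d_\rho$. Thus $T$ fixes the constants and has norm at most $1/D$ on their orthogonal complement. Apply this to $F-\mathbb EF$. $\square$

**Proof of Theorem 1.** By homogeneity, assume $\|f_i\|\le1$ for each $i$. Put

$$
h(x)=f_1(x^{-1}),\qquad f=f_3-\mathbb Ef_3,\qquad \varphi(u,v)=\mathbb E_x\,h(x)f(uxv).
$$

Then $\|h\|\le1$, $\|f\|\le1$ and $\mathbb Ef=0$.

*Step 1: remove $f_2$.* The progression with first term $x^{-1}$ and ratio $xu$ is $(x^{-1},u,uxu)$, and $(x,u)\mapsto(x^{-1},xu)$ is a bijection of $G^2$. Hence, by Cauchy–Schwarz,

$$
\Theta^2=\big|\mathbb E_u\,f_2(u)\varphi(u,u)\big|^2\le\mathbb E_u|\varphi(u,u)|^2. \tag{1}
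$$

*Step 2: make the two copies of $u$ independent.* For $c\in G$, put

$$
H_c(a,b)=h(ab)\overline{h(acb)},\qquad F_c(a,b)=f(ab)\overline{f(acb)}.
$$

For random $a,b,c$, the pair $(ab,acb)$ is uniform on $G^2$. Therefore

$$
|\varphi(u,v)|^2=\mathbb E_c\,\mathbb E_{a,b}\,H_c(a,b)F_c(ua,bv).
$$

For the same reason, $\mathbb E_c\|H_c\|^2=\|h\|^4\le1$ and $\mathbb E_c\|F_c\|^2=\|f\|^4\le1$, so $\mathbb E_c\|H_c\|\|F_c\|\le1$. Applying Lemma 2 for each $c$ and averaging gives

$$
\mathbb E_u|\varphi(u,u)|^2\le\mathbb E_{u,v}|\varphi(u,v)|^2+\frac1D. \tag{2}
$$

*Step 3: bound the independent average.* Fix $v$, and put

$$
H(a,b)=h(a)\overline{f(b^{-1}v)},\qquad F(a,b)=f(av)\overline{h(b^{-1})}.
$$

Substituting $x=a$ in $\varphi(u,v)$ and $x=(bu)^{-1}$ in $\overline{\varphi(u,v)}$ gives

$$
|\varphi(u,v)|^2=\mathbb E_{a,b}\,H(a,b)F(ua,bu).
$$

Here $\|H\|,\|F\|\le1$, and $\mathbb EF=0$ because $\mathbb Ef=0$. So Lemma 2 gives

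$$
\mathbb E_u|\varphi(u,v)|^2\le\frac1D\qquad\text{for every }v. \tag{3}
$$

Together, (1), (2) and (3) give $\Theta^2\le2/D$. $\blacksquare$

## 3. Comparison and credit

**What has been removed.** The proof in [3] begins with the same Cauchy–Schwarz step as (1). It then doubles the variables a second time and changes variables again. This bounds $\Theta^4$ by an average involving multiplicative derivatives of $f_3$, convolved with measures on translates of conjugacy classes. Estimating that average takes four auxiliary results, numbered here as in the arXiv version:

- a formula for the Fourier transforms of those measures (Claim 5);
- a convolution inequality (Lemma 6);
- its corollary for multiplicative derivatives (Corollary 7);
- the main estimate, which uses orthogonality of characters (Proposition 8).

Here Lemma 2 replaces the second doubling and all four auxiliary results. The proof uses no conjugacy classes, characters, convolutions or Hilbert–Schmidt norm inequalities. Its representation theory is the single displayed computation in Lemma 2. Working in $L^2$ also makes it free to subtract the mean of $f_3$, an operation that can increase the supremum norm.

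**Credit.** Step 1 is the first step of Peluse [8] and of [3], both of which follow Tao's strategy [11].

Lemma 2 is not new. It is an operator form of the case $t=2$ of Derksen and Viola's theorem on interleaved products [4], which generalised and simplified work of Gowers and Viola [6]. Indeed, $(a',b')=(ua,bu)$ for some $u$ exactly when the interleaved product $b\,a'\,a^{-1}\,b'^{-1}$ equals $1$. The proof in [4] also rests on permuting matrix indices.

Inequality (3) is the convolution inequality of Gowers [5] and Babai, Nikolov and Pyber [2], obtained here as a special case of Lemma 2. Passing to a tensor square, as in Step 2, is a standard device; see Austin [1] for its use in quasirandom groups.

The new point is that Lemma 2 applies directly to the right side of (1), through the substitution $(ab,acb)$ in Step 2.

## 4. Complements

### The optimal constant

**Proposition 3.** *In Theorem 1, the constant $\sqrt{2/D}$ may be replaced by $\sqrt{D^{-1}+D^{-2}}$. For integers $D\ge6$, it cannot be replaced by anything smaller than $D/(D+1)^{3/2}$. So the best constant is $(1+O(1/D))\,D^{-1/2}$.*

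*Proof.* For the upper bound, we replace Step 3 by a direct expansion. The functions $e^\rho_{ij}=\sqrt{d_\rho}\,\rho_{ij}$ form an orthonormal basis, and

$$
e^\rho_{ij}(uxv)=\frac1{d_\rho}\sum_{p,q}e^\rho_{ip}(u)\,e^\rho_{pq}(x)\,e^\rho_{qj}(v).
$$

Since $\mathbb Ef=0$, we can write $f=\sum_{\rho\ne1}\sum_{i,j}\alpha^\rho_{ij}e^\rho_{ij}$. Put $\beta^\rho_{pq}=\mathbb E[h\,e^\rho_{pq}]$. Then $\sum|\alpha^\rho_{ij}|^2=\|f\|^2\le1$, $\sum|\beta^\rho_{pq}|^2=\|h\|^2\le1$, and

$$
\varphi(u,v)=\sum_{\rho\ne1}\frac1{d_\rho}\sum_{i,j,p,q}\alpha^\rho_{ij}\,\beta^\rho_{pq}\;e^\rho_{ip}(u)\,e^\rho_{qj}(v).
$$

This is an orthonormal expansion on $G^2$, so $\mathbb E_{u,v}|\varphi(u,v)|^2\le D^{-2}$. Now (1) and (2) give $\Theta^2\le D^{-1}+D^{-2}$.

For the lower bound, let $n=D+1\ge7$. The alternating group $A_n$ has no nontrivial irreducible representation of dimension less than $n-1$ (see [7, §2.5]). Let each $f_i$ be the indicator of the same point stabiliser $K$, which has index $n$. A progression $(x,xy,xy^2)$ lies in $K$ exactly when $x,y\in K$. Hence $\Theta=n^{-2}-n^{-3}$, while $\|f_1\|\|f_2\|\|f_3\|=n^{-3/2}$. The ratio is $D/(D+1)^{3/2}$. $\square$

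This optimality concerns the $L^2$ inequality. We do not claim that the exponent $1/2$ is optimal under the supremum normalisation of Theorem A.

### Sets

For sets $S_1,S_2,S_3\subseteq G$ of densities $\delta_1,\delta_2,\delta_3$, Theorem 1 says

$$
\Big|\Pr_{x,y}\big[x\in S_1,\ xy\in S_2,\ xy^2\in S_3\big]-\delta_1\delta_2\delta_3\Big|\le\sqrt{2\delta_1\delta_2\delta_3/D}.
$$

Up to the factor $\sqrt2$, this matches Gowers's estimate [5] for the pattern $(x,y,xy)$.

In particular, suppose $G$ is nontrivial and a set of density $\delta$ contains no progression with $y\ne1$. Then $\delta^3\le\delta/|G|+\sqrt{2\delta^3/D}$, so either $\delta^2\le2/|G|$ or $\delta^3\le8/D$. Since $|G|=\sum_\rho d_\rho^2>D^2$, both cases give $\delta\le2D^{-1/3}$. The bound deduced from Theorem A in [9, §5.2] is $O(D^{-1/24})$.
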